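\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremV}{Theorem V}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ft}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\p}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
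\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[]{A free classification of Fourier summation formulas on a horizontal strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize explicitly all summation formulas
\[
\sum_{x\in\R}a(x)\p(x)=\int\ft\p(w)\dd\mu(w),\qquad \p\in C_c^\infty(\R),
\]
where $\mu$ is a strongly tempered measure on a horizontal strip and $a$ is locally summable. Under symmetry, discreteness and growth assumptions, Vedana identified these formulas with the meromorphic functions that are both almost periodic and of generalized Nevanlinna type. We need none of these assumptions, and we find all such functions. We exhibit two discrete sets $\cL,\cT\subset\R$ such that $\mu$ can be prescribed arbitrarily outside $\cT$, and $a$ can be prescribed independently outside $\cL$, subject only to a necessary growth condition. Each choice gives exactly one formula. This yields an integral representation of the generating functions in which almost periodicity is automatic. In particular, every strongly tempered configuration of poles and residues occurs. The proof rests on a non-redundant Fourier interpolation theorem whose nodes are logarithms of integers and Gram-type points.
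\end{abstract}

\maketitle

\section{Introduction}

A Fourier summation pair on a strip, or FS-pair, consists of a measure $\mu$ of polynomial growth on a horizontal strip of $\C$ and a locally summable function $a:\R\to\C$ such that
\begin{equation}\label{eq:FS}
\sum_{x\in\R}a(x)\p(x)=\int\ft\p(w)\dd\mu(w),\qquad \ft\p(w):=\int_\R\p(x)e^{-2\pi ixw}\dd x,
\end{equation}
for every \textbf{test function} $\p\in C_c^\infty(\R)$. Poisson's formula and the Guinand--Weil explicit formulas are the basic examples.

Vedana \cite{V}, extending results of Gon\c{c}alves \cite{G} and Gon\c{c}alves--Vedana \cite{GV} on the real line, classified the FS-pairs that are suitably symmetric, are discrete off the real line, and have coefficients of finite exponential growth. He proved that the generating function
\begin{equation}\label{eq:F}
F(z)=\frac{a(0)}2+\sum_{x>0}a(x)e^{2\pi ixz}
\end{equation}
identifies them with a class $\cG$, defined as the intersection of a class of almost periodic functions with a class of regularized Cauchy integrals. This description is implicit, because it does not say which measures make the Cauchy integral almost periodic. For instance, it does not decide which poles and residues can occur.

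We replace it by a classification with free parameters. There are two explicit discrete sets $\cL,\cT\subset\R$ such that an FS-pair is determined by $\mu$ outside $\cT$ and by $a$ outside $\cL$, and there is \emph{no relation} between these two pieces of data (Theorem \ref{thm:main}). This applies to all FS-pairs on a strip, with no assumption of symmetry, discreteness or exponential growth. It turns the integral formula of \cite{V} into a representation that is by itself necessary and sufficient for membership in $\cG$ (Theorem \ref{thm:rep}). As an application, we show that the off-real part remains arbitrary even if the masses on the real line are required to be integers (Theorem \ref{thm:integer}).

Apart from \cite{V}, the closest work is that of Bondarenko, Radchenko and Seip \cite{BRS}. We take from them the view of a summation formula as the expansion of a functional in a Fourier interpolation basis, and the idea of passing from square roots to logarithms by means of a functional equation. Their basis has as nodes the points $\log n/4\pi$ and the zeros of $\zeta$. These zeros are not known to be simple or to lie on a line, and the series over them is summed along a special sequence of heights, so the resulting formulas are not known to be FS-pairs. The basis of Radchenko and Viazovska \cite{RV} is suited to tempered formulas on the real line, but nodes of polynomial density cannot account for an off-real atom (Proposition \ref{prop:gaps}). We therefore construct a new basis (Theorem \ref{thm:interp}). Our input is the radial version of the formula of \cite{RV}, due to \cite{BRS} and Ramos--Stoller \cite{RSt}. The use of Wirtinger-type inequalities for Fourier uniqueness comes from Kulikov, Nazarov and Sodin \cite{KNS}. Interpolation formulas were previously obtained by inverting operators close to the identity in \cite{RSo,RSt}; we use an index argument in place of smallness.

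Finally, we mention some related results. Formulas with positive integer masses are far more rigid. On the line they are described through zeros of exponential polynomials by Kurasov--Sarnak \cite{KS}, Olevskii--Ulanovskii \cite{OU} and Alon--Cohen--Vinzant \cite{ACV}, and on a strip by Favorov \cite{F}. Favorov and De\u{g}er study measures on strips and tubes in \cite{FD,DF}. Dirichlet series with prescribed zeros and poles, outside the setting of summation formulas, are constructed by Seip \cite{Se} and Andersson \cite{An}.

\section{Main results}

We use the terminology of \cite{V}. A complex measure $\mu$ carried by a horizontal strip of finite width is \textbf{strongly tempered} if $\int(1+|w|)^{-N}\dd|\mu|(w)<\infty$ for some $N$. A function $a:\R\to\C$ is \textbf{locally summable} if $\sum_{|x|\le T}|a(x)|<\infty$ for all $T$. It has \textbf{finite exponential growth} if $\sum_x|a(x)|e^{-N|x|}<\infty$ for some $N$.

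\begin{definition}
An FS-pair is a pair $(\mu,a)$, with $\mu$ strongly tempered on some strip and $a$ locally summable, that satisfies \eqref{eq:FS} for all test functions.
\end{definition}

We call $\mu$ \textbf{admissible} if $\mu=\nu+\eta$, where $\nu$ is carried by $\R$ and $\eta=\sum_{w\in A}b(w)\delta_w$ for a set $A\subset\C\setminus\R$ without limit points in $\C\setminus\R$. In \cite{V} this is part of the definition of an FS-pair. We call $\mu$ \textbf{$\R$-symmetric} if it is invariant under $w\mapsto\ov w$. Put
\[
a^*(x):=\ov{a(-x)},\qquad \mu^*(B):=\ov{\mu(\{\ov w:w\in B\})}.
\]
The function $a$ is \textbf{antipodal} if $a^*=a$, and $(\mu,a)$ is \textbf{real-antipodal} if moreover $\mu$ is real. Since $\ft{\p^*}(w)=\ov{\ft\p(\ov w)}$, the pair $(\mu^*,a^*)$ is an FS-pair whenever $(\mu,a)$ is.

\subsection*{The class $\cG$} This is the class of meromorphic functions $F$ on the upper half-plane $\C^+$ with the following two properties.
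\begin{itemize}
\item[i)] $F$ is holomorphic and almost periodic in some half-plane $\Im z>c$, with real mean value and Bohr--Fourier coefficients of finite exponential growth.
\item[ii)] $F$ is a difference of two holomorphic generalized Nevanlinna functions plus an absolutely convergent series
\[
\frac{(z^2+\rho^2)^m}{2\pi i}\sum_{w\in A}\frac{\rho^2+wz}{w-z}\cdot\frac{b(w)}{(\rho^2+w^2)^{m+1}},
\]
where $\eta=\sum b(w)\delta_w$ is as above, real, $\R$-symmetric and strongly tempered, and $\rho$ exceeds the half-width of its strip.
\end{itemize}
All we need about $\cG$ is the following result.

\begin{theoremV}[{\cite[Theorems 1, 2 and Corollary 3]{V}}]
The series \eqref{eq:F}, continued meromorphically to $\C^+$, defines a bijection onto $\cG$ from the real-antipodal FS-pairs in which $\mu$ is admissible and $\R$-symmetric and $a$ has finite exponential growth.
\end{theoremV}

\subsection*{The nodes} Fix a real number $q\ge30$. Let $\vartheta(t):=t\log(q/\pi)+\arg\Gamma(\frac74+it)$, with the continuous branch that vanishes at $0$, and define
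\[
\cL:=\Big\{\pm\frac{\log(qn)}{2\pi}:n\ge1\Big\},\qquad \cT:=\{t\in\R:\cos\vartheta(t)=0\}.
\]
The function $\vartheta$ is odd, and $\vartheta'(t)\ge\log(q/\pi)+\frac{\Gamma'}{\Gamma}(\frac74)>1$. By Stirling's formula, $\cT$ has $\frac T\pi\log\frac{qT}{\pi e}+O(1)$ points in $[0,T]$. The letters $\la$ and $\ga$ always run over $\cL$ and $\cT$, respectively.

We call a locally summable function $a$ \textbf{moderate} if, for some integer $N\ge0$ and both signs,
\[
\sum_{0<x<T}a(\pm x)\sin\Big(\frac\pi qe^{2\pi x}\Big)(T-x)^N=O(e^{NT}),\qquad T\to\infty.
\]
Every function of finite exponential growth is moderate. The \textbf{free data} of an FS-pair are
\[
\mu_0:=\mathbf 1_{\C\setminus\cT}\,\mu,\qquad a_0:=\mathbf 1_{\R\setminus\cL}\,a.
\]

\begin{theorem}[Free classification of FS-pairs]\label{thm:main}
The map $(\mu,a)\mapsto(\mu_0,a_0)$ is a linear bijection from the space of all FS-pairs onto the product
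\[
\left\{\begin{array}{c}\text{strongly tempered measures on}\\ \text{a strip with no mass on }\cT\end{array}\right\}\times
\left\{\begin{array}{c}\text{moderate functions}\\ \text{vanishing on }\cL\end{array}\right\}.
\]
The function $a$ has finite exponential growth if and only if $a_0$ does. The pair $(\mu,a)$ is real-antipodal and $\R$-symmetric if and only if $(\mu_0,a_0)$ is.
\end{theorem}

To describe the inverse map, let $\cK_N$ be the space of $\p\in C^N(\R)$ with
\[
\|\p\|_N:=\max_{j\le N}\sup_{x\in\R}e^{N|x|}|\p^{(j)}(x)|<\infty.
\]
Test functions are dense in the Fr\'echet space $\cK:=\bigcap_N\cK_N$, and integration by parts gives
\begin{equation}\label{eq:decay}
|\ft\p(w)|\ll_N\|\p\|_N(1+|w|)^{-N},\qquad 2\pi|\Im w|\le N-1.
\end{equation}
Let $\mathfrak s$ be the Fr\'echet space of pairs of sequences $(c_\la)$, $(d_\ga)$ such that $e^{N|\la|}c_\la$ and $(1+|\ga|)^Nd_\ga$ are bounded for every $N$.

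\begin{theorem}[Interpolation]\label{thm:interp}
The map $\p\mapsto(\p|_\cL,\ft\p|_\cT)$ is an isomorphism of $\cK$ onto $\mathfrak s$.
\end{theorem}

Let $U_\la,V_\ga\in\cK$ be the preimages of the unit vectors. Then
\begin{equation}\label{eq:expansion}
\p=\sum_\la\p(\la)U_\la+\sum_\ga\ft\p(\ga)V_\ga
\end{equation}
with absolute convergence in $\cK$, and for every $N$ there is $N'$ such that
\begin{equation}\label{eq:UV}
\|U_\la\|_N\ll e^{N'|\la|},\qquad\|V_\ga\|_N\ll(1+|\ga|)^{N'}.
\end{equation}
Let $H$ be the Heaviside function, with $H(0)=\frac12$. Fix a smooth function $\psi$ equal to $H$ outside $(-\frac12,\frac12)$, and put $K(w):=\ft{\psi'}(w)/(2\pi iw)$. For $z\in\C^+$ define
\begin{align*}
C(z,w)&:=K(w-z)-\sum_\ga K(\ga-z)\ft{V_\ga}(w),\\
E(z,x)&:=\big(H(x)-\psi(x)\big)e^{2\pi ixz}+\sum_\ga K(\ga-z)V_\ga(x).
\end{align*}

\begin{theorem}[Representation of the generating functions]\label{thm:rep}
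Let $(\mu,a)$ be an FS-pair with $a$ of finite exponential growth, and put $D(\p):=\int\ft\p\dd\mu_0-\sum_xa_0(x)\p(x)$. Then
\begin{equation}\label{eq:inverse}
a(\la)=D(U_\la),\qquad\mu(\{\ga\})=-D(V_\ga),
\end{equation}
and for large $\Im z$ the series \eqref{eq:F} equals
\begin{equation}\label{eq:rep}
F(z)=\int C(z,w)\dd\mu_0(w)+\sum_{x\in\R}a_0(x)E(z,x).
\end{equation}
If $\mu$ is admissible, the right-hand side converges absolutely on $\C^+\setminus A$ and is meromorphic in $\C^+$, with a simple pole of residue $-b(w)/2\pi i$ at each atom $w\in\C^+$.

A function belongs to $\cG$ if and only if it has the form \eqref{eq:rep}, where $\mu_0$ is any real, admissible, $\R$-symmetric, strongly tempered measure with no mass on $\cT$, and $a_0$ is any antipodal function of finite exponential growth vanishing on $\cL$. This representation is unique.
\end{theorem}

The data $(\delta_w,0)$ give $C(z,w)=\sum_{\la>0}\ft{U_\la}(w)e^{2\pi i\la z}$ for large $\Im z$. Thus $C$ is an almost periodic substitute for the Cauchy kernel, akin to the Dirichlet series kernels of \cite[Section 2]{BRS}. The same kernel serves for measures of every order and strips of every width, and no polynomial term is needed. The next statement follows at once from Theorem \ref{thm:main}.

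\begin{corollary}\label{cor:poles}
Every admissible strongly tempered measure $\eta$ carried by $\C\setminus\R$ is the off-real part of exactly one FS-pair $(\nu+\eta,a)$ with $\nu$ carried by $\cT$ and $a$ carried by $\cL$. Every admissible FS-pair is uniquely the sum of such a pair and an FS-pair on the real line. Moreover, $\mu$ and $a$ have locally finite supports if and only if $\mu_0$ and $a_0$ do.
\end{corollary}

In explicit formulas the masses are multiplicities. Integrality imposes no constraint on the remaining data either.

\begin{theorem}[Integer masses]\label{thm:integer}
Let $\mu_1$ be a real, $\R$-symmetric, strongly tempered measure on a strip, and let $a_0$ be antipodal and of finite exponential growth. There is a real-antipodal FS-pair $(\mu_1+\nu,a)$ such that $\nu$ is a measure on $\R$ with locally finite support and masses in $\Z$, and $a$ has finite exponential growth and equals $a_0$ outside $\cL$.
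\end{theorem}

Since the map in Theorem \ref{thm:main} is a bijection, no node can be removed from $\cL$ or $\cT$, and none can be added. The exponentially small gaps of $\cL$ are also unavoidable.

\begin{proposition}\label{prop:gaps}
Let $(\nu+\delta_w,a)$ be an FS-pair, where $w\in\C^+$, $\nu$ is carried by $\R$, and $\int(1+|t|)^{-N}\dd|\nu|<\infty$ for an integer $N\ge1$. If $a$ vanishes on $(x,x+h)$, with $0<h\le1$, then $h\ll e^{-2\pi x\Im w/N}$.
\end{proposition}

\begin{remark}
The constant $30$ has not been optimized. Our coordinates do not single out the formulas with $\mu\ge0$, and the masses in Theorem \ref{thm:integer} may have both signs.
\end{remark}

Section \ref{sec:app} derives Theorem \ref{thm:integer} from Theorem \ref{thm:interp}. Section \ref{sec:prep} contains the lemmas needed for Theorem \ref{thm:interp}. Theorems \ref{thm:main}--\ref{thm:rep} and Proposition \ref{prop:gaps} are proved in Section \ref{sec:proofs}.

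\section{Explicit formulas with prescribed zeros}\label{sec:app}

As shown in \cite[Section 3]{V}, the Guinand--Weil formula of a function in the Selberg class is a real-antipodal, $\R$-symmetric FS-pair. Its coefficients sit at the points $\pm\log n/2\pi$ with $n$ a prime power, and for $q=30$ none of these lies in $\cL$. Keep the archimedean term, the polar terms and all the prime power terms. Replace the zeros off the critical line by any multiset in the critical strip that avoids this line, is symmetric about it, and has a polynomially bounded counting function. Theorem \ref{thm:integer} completes these data to an exact formula, using only integer masses on the critical line and coefficients at the points $\pm\log(30n)/2\pi$.

\begin{proof}[Proof of Theorem \ref{thm:integer}]
By \eqref{eq:decay}, the functional $D(\p):=\int\ft\p\dd\mu_1-\sum_xa_0(x)\p(x)$ is continuous on $\cK$. The functions $V_\ga^*$ and $V_\ga$ have the same samples, so they are equal. Hence $\ft{V_\ga}$ is real on $\R$, and $d_\ga:=-D(V_\ga)$ is real. It suffices to find a strongly tempered $\nu$ of the required kind with
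\begin{equation}\label{eq:moments}
\int\ft{V_\ga}\dd\nu=d_\ga\qquad\text{for all }\ga.
\end{equation}
Indeed, the functional $D(\p)+\int\ft\p\dd\nu$ then annihilates every $V_\ga$. By \eqref{eq:expansion} and \eqref{eq:UV}, it equals $\sum_\la a_1(\la)\p(\la)$ with $a_1$ of finite exponential growth, and we take $a=a_0+a_1$. This function is antipodal, because $a$ is determined by $\mu_1+\nu=(\mu_1+\nu)^*$.

Choose an integer $N$ with $|d_\ga|+\sup_\R|\ft{V_\ga}''|\ll(1+|\ga|)^N$. Let $Y$ be the Banach space of real sequences with finite norm $\|c\|:=\sup_\ga|c_\ga|(1+|\ga|)^{-N}$. For $c\in Y$, let $S_c$ be the primitive of $\sum c_\ga\delta_\ga$ that vanishes at $0$, so that $|S_c(t)|\ll\|c\|(1+|t|)^{N+2}$.

We round $S_c$ by the familiar device of pulse-width modulation. Given an integer $n_0\ge1$, cut each interval $[j,j+1)$, $j\in\Z$, into $n_0(1+|j|)^{N+4}$ equal pieces. On a piece $I$ with left endpoint $t_0$, put
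\[
Z_c(t):=\Big\lfloor m+\frac{t-t_0}{|I|}\Big\rfloor,\qquad m:=\frac1{|I|}\int_IS_c.
\]
This function is nondecreasing in $m$, and its mean over $I$ is $m$. Therefore
\begin{equation}\label{eq:round}
\int_I(S_c-Z_c)=0,\qquad\int_I|Z_c-Z_{c'}|\le\int_I|S_c-S_{c'}|.
\end{equation}
The distributional derivative $\nu_c:=Z_c'$ is strongly tempered, with locally finite support and integer masses. Integration by parts gives
\[
\int\ft{V_\ga}\dd\nu_c=c_\ga+R(c)_\ga,\qquad R(c)_\ga:=\int_\R\ft{V_\ga}'\,(S_c-Z_c)\dd t.
\]
We have $R(0)=0$, and \eqref{eq:round} yields
\[
|R(c)_\ga-R(c')_\ga|\le2\sup_\R|\ft{V_\ga}''|\sum_I|I|\int_I|S_{c-c'}|\ll\frac{(1+|\ga|)^N}{n_0}\|c-c'\|.
\]
For large $n_0$ the map $c\mapsto d-R(c)$ is thus a contraction of $Y$. If $c$ is its fixed point, then $\nu_c$ satisfies \eqref{eq:moments}.
\end{proof}

\section{Preparatory results}\label{sec:prep}

We work with the variable $v=2\pi x$ and write
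\[
Mf(s):=\int_\R f(v)e^{sv}\dd v,\qquad s=\sigma+it,\qquad v_n:=\log(qn),\qquad\ep:=\frac\pi q.
\]
If $f(v)=\p(v/2\pi)$, then $Mf(-it)=2\pi\ft\p(t)$. The space $\cK$ is invariant under dilations and $\cT=-\cT$. Hence Theorem \ref{thm:interp} is a statement about the samples $f(\pm v_n)$ and $Mf(i\ga)$ of $f\in\cK$.

\subsection{The gamma factor} Let
\[
g(s):=\ep^{-s}\,\Gamma(\tfrac74+s),\qquad\chi(s):=\frac{g(-s)}{g(s)}.
\]
The poles of $\chi$ are real and at least $\frac74$, and
\begin{equation}\label{eq:chi}
\chi(it)=e^{-2i\vartheta(t)},\qquad|\chi(1+it)|=\frac{\ep^2}{|\frac34+it|\,|\frac74+it|}.
\end{equation}
For bounded $\sigma$ and $|t|\ge2$, Stirling's formula gives $\chi(s)\ll|t|^{-2\sigma}$ and $\chi'(s)/\chi(s)\ll\log|t|$. By the three lines theorem,
\begin{equation}\label{eq:threelines}
|\chi(s)|\le\ep^{2\sigma},\qquad0\le\sigma\le1.
\end{equation}
So the zeros of $1+\chi$ in this strip are exactly the points $i\ga$. They are simple, since $|\chi'(it)|=2\vartheta'(t)>2$.

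\begin{lemma}[Uniqueness]\label{lem:unique}
If $f\in\cK_3$, $f(\pm v_n)=0$ for all $n\ge1$, and $Mf(i\ga)=0$ for all $\ga$, then $f=0$.
\end{lemma}

\begin{proof}
The two sets of zeros give opposite inequalities.

\emph{Step 1: the zeros of $f$.} For $v\ge0$ put $y=\ep e^v$, so that $v_n$ corresponds to $y=\pi n$. Let
\[
p:=p_0+p_1,\qquad p_0(v):=\tfrac12-y\cot y,\qquad p_1(v):=\max\{\tfrac12-\tfrac v4,0\}.
\]
We have $p_0'-p_0^2=y^2-\frac14$. For $0\le v\le2$ we have $y\le\pi e^2/30<\pi/4$, so $y\cot y>\frac34$ and $-2p_0>\frac12\ge p_1$. Hence, almost everywhere on $(0,\infty)$,
\[
p'-p^2=y^2-\tfrac14+p_1'+p_1(-2p_0-p_1)\ge y^2-\tfrac12.
\]
Also $p(0)=1-\ep\cot\ep\ge0$, and $p|f|^2\to0$ at each $v_n$. Integrating by parts between consecutive nodes, we get
\[
0\le\int_0^{v_n}|f'+pf|^2=\int_0^{v_n}\big(|f'|^2-(p'-p^2)|f|^2\big)-p(0)|f(0)|^2.
\]
Let $n\to\infty$ and add the same inequality for $f(-v)$. This gives
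\begin{equation}\label{eq:W1}
\int_\R\big(|f'|^2+\tfrac12|f|^2\big)\ge\ep^2\int_\R e^{2|v|}|f|^2.
\end{equation}

\emph{Step 2: the zeros of $Mf$.} The function $\Phi:=Mf$ is holomorphic and $O((1+|s|)^{-3})$ for $|\sigma|\le2$. Put
\[
W(s):=\Big(\frac9{16}-s^2\Big)\frac{\chi(s)}{1+\chi(s)}.
\]
Since $|\chi(it)|=1$, we have $\Re W(it)=\frac12(t^2+\frac9{16})$ for $t\notin\cT$. On the line $\sigma=1$, it follows from \eqref{eq:chi} and $\ep^2\le\frac14$ that
\[
\Big|\Big(\frac9{16}-s^2\Big)\chi(s)\Big|=\ep^2\frac{|\frac14+it|}{|\frac34+it|}\le\ep^2\Big(1-\frac1{4(t^2+\frac9{16})}\Big)\le\ep^2\big(1-|\chi(s)|\big).
\]
Thus $|W(1+it)|\le\ep^2$.

The function $W(s)\Phi(s)\ov{\Phi(-\ov s)}$ is holomorphic on $0\le\sigma\le1$. Integrate it around the rectangle $0\le\sigma\le1$, $|t|\le T$, where $T$ is large and $\vartheta(T)\in\pi\Z$, so that $\chi(\pm iT)=1$. On the horizontal sides, the bound $\chi'\ll\log T$ gives $|1+\chi|\ge1$ for $\sigma\le c/\log T$, with a constant $c>0$. For the remaining $\sigma$, \eqref{eq:threelines} gives $|1+\chi|\gg1/\log T$. These sides therefore contribute $O(T^{-4}\log T)$. Letting $T\to\infty$, we obtain
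\[
\frac12\int_\R\Big(t^2+\frac9{16}\Big)|\Phi(it)|^2\dd t\le\ep^2\int_\R|\Phi(1+it)\Phi(-1+it)|\dd t.
\]
The inequality between the arithmetic and geometric means and Plancherel's theorem now give
\begin{equation}\label{eq:W2}
\int_\R\big(|f'|^2+\tfrac9{16}|f|^2\big)\le\ep^2\int_\R(e^{2v}+e^{-2v})|f|^2.
\end{equation}
Subtracting \eqref{eq:W1} from \eqref{eq:W2} yields $\frac1{16}\|f\|_{L^2}^2\le\ep^2\|f\|_{L^2}^2$. Since $\ep<\frac14$, we conclude that $f=0$.
\end{proof}

The function $g(s)+g(-s)$ vanishes on $i\cT$, but it has poles and further zeros away from the imaginary axis. We remove them in a given strip.

\begin{lemma}\label{lem:Xi}
For every integer $k\ge2$ there is an even holomorphic function $\Xi=\Xi_k$ on $|\sigma|<k+2$ such that, with $L:=\Xi/g$:
\begin{itemize}
\item[i)] $\Xi(i\ga)=0$ and $|\Xi'(i\ga)|\gg e^{-\pi|\ga|/2}$ for all $\ga$;
\item[ii)] $L$ is bounded on $0\le\sigma\le k+1$;
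\item[iii)] $L(k+it)=e^{\ell(t)}$, where $\ell$ is continuous and $\ell(t)\ll(1+|t|)^{-2k}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $T\ge2$ so that $|\chi(s)|<\frac12$ for $1\le\sigma\le k+2$ and $|t|\ge T$. Let $\Omega:=\{\sigma>1,\ |t|<T\}$, and let $\mathcal C$ be the part of its positively oriented boundary on which $\sigma\le k+2$. By \eqref{eq:threelines} and the choice of $T$, the principal logarithm $\ell_0:=\log(1+\chi)$ is holomorphic in a neighborhood of $\{0<\sigma\le k+2\}\setminus\Omega$. Define
\[
\rho(s):=\frac1{2\pi i}\int_{\mathcal C}\ell_0(w)\frac{e^{(s-w)^2}}{w-s}\dd w,\qquad s\notin\mathcal C.
\]
Then $\rho(s)\ll e^{-t^2/2}$ as $|t|\to\infty$ in any vertical strip. Deforming the contour shows that $\rho$ continues across $\mathcal C$ from each side, away from the endpoints, and that the inner continuation minus the outer one is $\ell_0$. Hence the function $\ell_1$, equal to $\rho$ in $\Omega$ and to $\rho+\ell_0$ outside the closure of $\Omega$, extends holomorphically to $0<\sigma<k+2$. Put
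\[
\Xi(s):=\big(g(s)+g(-s)\big)e^{\rho(s)+\rho(-s)},\qquad|\sigma|<1.
\]
For $0<\sigma<1$ this equals $g(s)e^{\ell_1(s)+\rho(-s)}$. That expression continues $\Xi$ to $0<\sigma<k+2$, and evenness continues it to the left.

Near the imaginary axis, and for $|t|>T$ and $0\le\sigma\le k+1$, we have $L(s)=(1+\chi(s))e^{\rho(s)+\rho(-s)}$. This gives ii). It also gives i), because $|g(it)|\gg e^{-\pi|t|/2}$ and $|\chi'(it)|>2$. Finally, iii) holds with $\ell(t):=\ell_1(k+it)+\rho(-k-it)$, because $\chi(k+it)\ll|t|^{-2k}$.
\end{proof}

\subsection{Radial functions in dimension seven} For a radial function $h$ on $\R^7$, let $h(r)$ be its value on the sphere $|x|=r$. We write $\ft h=\cF h$ for the Fourier transform on $\R^7$, which is an involution on radial functions, and $\langle x\rangle:=1+|x|$. The following is the case $d=7$ of \cite[Theorem A (i), (ii)]{RSt}, which builds on \cite{RV,BRS}.

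\begin{proposition}\label{prop:RS}
There are radial Schwartz functions $\phi_n$ on $\R^7$, $n\ge1$, such that every radial Schwartz function $h$ satisfies
\begin{equation}\label{eq:RS}
h=\sum_{n\ge1}\big(h(\sqrt n)\,\phi_n+\ft h(\sqrt n)\,\ft{\phi_n}\big).
\end{equation}
Moreover, $|\phi_n(x)|+|\ft{\phi_n}(x)|\ll_\kappa n^{(\kappa+9)/2}\langle x\rangle^{-\kappa}$ for every $\kappa\ge9$.
\end{proposition}

The next property is indicated in a remark of \cite[Section 2.1]{RSt}. We include a proof by Hecke's classical argument.

\begin{lemma}\label{lem:delta}
For $m,n\ge1$ we have $\phi_n(\sqrt m)=\delta_{mn}$ and $\ft{\phi_n}(\sqrt m)=0$.
\end{lemma}

\begin{proof}
Fix $m$, and for $\tau\in\C^+$ put
\[
G_1(\tau):=\sum_{n\ge1}\big(\delta_{mn}-\phi_n(\sqrt m)\big)e^{\pi in\tau},\qquad G_2(\tau):=\sum_{n\ge1}\ft{\phi_n}(\sqrt m)e^{\pi in\tau}.
\]
The coefficients grow polynomially. Formula \eqref{eq:RS} for $h=e^{\pi i\tau|x|^2}$, evaluated at $\sqrt m$, reads $G_1(\tau)=(\tau/i)^{-7/2}G_2(-1/\tau)$. The function $\theta(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau}$ has no zeros, and its transformation law gives $(G_1/\theta^7)(\tau)=(G_2/\theta^7)(-1/\tau)$. Both quotients have period $2$. So $G_1/\theta^7$ is invariant under the principal congruence subgroup of level $2$, and it is a holomorphic function of the modular lambda function $\xi\in\C\setminus\{0,1\}$. It tends to $0$ at $\xi=0$ and at $\xi=1$, since $G_1$ and $G_2$ have no constant term.

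At the third cusp write $\tau=1-1/\tau'$, with $|\Re\tau'|\le1$ and $y=\Im\tau'\to\infty$. Then $|\xi|\asymp e^{\pi y}$, $|\theta(\tau)|\asymp y^{1/2}e^{-\pi y/4}$ and $G_1(\tau)\ll y^{O(1)}$. Hence $G_1/\theta^7=o(|\xi|^2)$. It is therefore a polynomial in $\xi$ of degree at most one with two zeros, and $G_1=G_2=0$.
\end{proof}

From now on $k\ge12$ is an integer, and implied constants may depend on it. Let $X$ be the Hilbert space of radial measurable functions with finite norm $\|h\|_X:=\||x|^{2k}h\|_{L^2(\R^7)}$. Let $\cH_k$ be the space of radial $h\in L^2(\R^7)$ with finite norm
\[
\|h\|_{\cH_k}:=\|h\|_{L^2}+\|h\|_X+\|\ft h\|_X.
\]
This is the radial part of the domain of $(|x|^2-\Delta)^k$, and we use its standard properties. Radial Schwartz functions are dense in it, and the inclusions $\cH_{k+1}\subset\cH_k\subset L^2$ are compact. For $h\in\cH_k$ we have $x^\alpha\partial^\beta h\in L^2$ whenever $|\alpha|+|\beta|\le2k$, and $h,\ft h$ are continuous and $O(\|h\|_{\cH_k})$.

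Proposition \ref{prop:RS} with $\kappa=3k$ gives $\|\phi_n\|_{\cH_{k+1}}\ll n^{(3k+9)/2}$. Since $k\ge12$,
\begin{equation}\label{eq:sum}
\sum_{n\ge1}n^{-2k}\|\phi_n\|_{\cH_{k+1}}<\infty.
\end{equation}

\subsection{Auxiliary operators and the Transfer Lemma} For radial $h$ put
\[
Jh(v):=r^{7/2}h(r),\qquad r=(e^v/q)^{1/2},
\]
so that $v_n$ corresponds to $r=\sqrt n$. Up to constant factors, $J$ is unitary from the radial part of $L^2(\R^7)$ onto $L^2(\R)$, and $h\mapsto e^{kv}Jh$ is unitary from $X$ onto $L^2(\R)$. For a bounded measurable $m:\R\to\C$ we can thus define an operator $A_m$ on $X$, of norm at most $\sup|m|$, by
\[
MJ(A_mh)(k+it)=m(t)\,MJh(k+it).
\]
Let $\cW_k:=\{f\in W^{k,2}(\R):e^{k|v|}f\in L^2\}$. On unit intervals, the Sobolev and interpolation inequalities give $\|f\|_{C^N}^2\ll\|f\|_{L^2}\|f\|_{W^{2N+2,2}}$. Hence
\begin{equation}\label{eq:WK}
\cW_k\subset\cK_N\qquad\text{if }k\ge2N+2.
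\end{equation}
Let $L$ and $\ell$ be given by Lemma \ref{lem:Xi}. For $h\in\cH_k$ define $Ph\in L^2(\R)$ by
\[
M(Ph)(it):=L(it)\,MJh(it).
\]

\begin{lemma}\label{lem:P}
The operator $P$ maps $\cH_k$ injectively into $\cW_k$, and $M(Ph)(i\ga)=0$ for all $\ga$. With $m:=e^\ell-1$,
\begin{equation}\label{eq:P}
Ph(v)=J(h+A_mh)(v),\qquad Ph(-v)=J(\ft h+A_m\ft h)(v).
\end{equation}
\end{lemma}

\begin{proof}
Let first $h$ be a Schwartz function. Then $MJh(s)$ is a constant multiple of $q^s\int_{\R^7}h(x)|x|^{2s-7/2}\dd x$. It is holomorphic for $\sigma>-\frac74$ and decreases rapidly in closed vertical strips there. Moving the line in the inversion formula for $Ph$ from $\sigma=0$ to $\sigma=k$ gives the first identity in \eqref{eq:P}. The classical formula for the Fourier transform of $|x|^{2s-7/2}$ says that
\[
\frac{MJ\ft h(s)}{g(s)}=\frac{MJh(-s)}{g(-s)},\qquad|\sigma|<\tfrac74.
\]
Since $\Xi$ is even, it follows that $Ph(-v)=P\ft h(v)$, which gives the second identity. By density, \eqref{eq:P} holds on $\cH_k$, and it shows that $e^{k|v|}Ph\in L^2$.

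Next, $(Jh)'=J(\frac12x\cdot\nabla h+\frac74h)$, so $Jh\in W^{k,2}(\R)$. As $L(it)$ is bounded, $Ph\in W^{k,2}(\R)$ as well. Finally, $MJh(it)$ is continuous because $Jh\in L^1$, while $L(it)$ vanishes on $\cT$ and is nonzero almost everywhere. This proves the remaining claims.
\end{proof}

Let $\cB$ be the Banach space of continuous functions $m$ on $\R$ with finite norm $\sup_t(1+|t|)^{2k}|m(t)|$. For such $m$ the function $A_mh$ varies slowly at infinity. We show that interpolating its samples reproduces it up to a compact error.

\begin{lemma}\label{lem:B}
There is a bounded linear map $m\mapsto B_m$ from $\cB$ to the bounded operators on $\cH_k$ such that:
\begin{itemize}
\item[i)] $B_mh(\sqrt n)=A_mh(\sqrt n)$ and $\cF B_mh(\sqrt n)=0$ for all $n\ge1$;
\item[ii)] $B_m-A_m$ and $\cF B_m$ are compact from $\cH_k$ to $X$.
\end{itemize}
\end{lemma}

\begin{proof}
All the estimates below are uniform for $m$ and $h$ in the unit balls of $\cB$ and $\cH_k$. The function $e^{kv}JA_mh$ is bounded in $W^{2k,2}(\R)$, so its derivatives of order at most $2k-1$ are continuous and bounded. Fix a smooth radial function $\zeta$ that vanishes for $|x|\le\frac12$ and equals $1$ for $|x|\ge1$, and put $u:=\zeta A_mh$. Then
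\begin{equation}\label{eq:symbol}
\|\langle x\rangle^{2k}u\|_{L^2}\ll1,\qquad|\partial^\alpha u(x)|\ll\langle x\rangle^{-2k-7/2-|\alpha|}\quad(|\alpha|\le2k-1).
\end{equation}
Fix a radial Schwartz function $\omega$ such that $\ft\omega$ equals $1$ near the origin and is supported in the ball of radius $\frac12$. Put $u_1:=\omega*u$. The first estimate in \eqref{eq:symbol} holds for $u_1$ too, and $\ft{u_1}$ is supported in that ball. Hence $\|u_1\|_{\cH_k}\ll1$ and $\ft{u_1}(\sqrt n)=0$ for $n\ge1$.

The function $\omega$ has integral $1$, and all its higher moments vanish. Taylor's formula with remainder of order $2k-2$, together with \eqref{eq:symbol}, therefore gives
\begin{equation}\label{eq:taylor}
|u-u_1|+|\nabla(u-u_1)|\ll\langle x\rangle^{-4k}.
\end{equation}
Define
\[
u_2:=\sum_{n\ge1}(u-u_1)(\sqrt n)\,\phi_n,\qquad B_mh:=u_1+u_2.
\]
By \eqref{eq:taylor} and \eqref{eq:sum}, $\|u_2\|_{\cH_{k+1}}\ll1$. Thus $(m,h)\mapsto B_mh$ is bilinear and bounded, and i) follows from Lemma \ref{lem:delta}.

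For ii), write
\[
(B_m-A_m)h=u_2+(u_1-u)+(\zeta-1)A_mh,\qquad\cF B_mh=\ft{u_1}+\ft{u_2}.
\]
We check that each term defines a compact operator from $\cH_k$ to $X$. For $u_2$ and $\ft{u_2}$, use the compact inclusion $\cH_{k+1}\subset\cH_k$. For $u_1-u$, use \eqref{eq:taylor}, the Arzel\`a--Ascoli theorem and dominated convergence. The same argument applies to $\ft{u_1}=\ft\omega\,\ft u$, which is supported in a fixed ball and is bounded together with its gradient.

It remains to treat $(\zeta-1)A_m$. Since $m$ tends to zero at infinity, it is a uniform limit of functions $t\mapsto M\beta(it)$ with $\beta\in C_c^\infty(\R)$. As $\|A_m\|\le\sup|m|$, we may assume that $m$ has this form. Then
\[
e^{kv}JA_mh(v)=\int_\R\beta(v-v')e^{kv'}Jh(v')\dd v'.
\]
On the support of $\zeta-1$ we have $v\le\log q$, and the kernel $\beta(v-v')e^{kv'}$ is square integrable on $\{v\le\log q\}\times\R$. So $(\zeta-1)A_m$ is a Hilbert--Schmidt operator from $L^2$ to $X$.
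\end{proof}

\begin{lemma}[The Transfer Lemma]\label{lem:transfer}
If $c_n^\pm\ll n^{-2k}$, then there is $f\in\cW_k$ with $f(\pm v_n)=c_n^\pm$ for all $n\ge1$ and $Mf(i\ga)=0$ for all $\ga$.
\end{lemma}

\begin{proof}
For $0\le\tau\le1$ put
\[
m_\tau:=e^{\tau\ell}-1,\qquad S_\tau:=I+B_{m_\tau}+\cF B_{m_\tau}\cF.
\]
By Lemma \ref{lem:Xi} iii), $m_\tau$ is a continuous path in $\cB$. Hence $S_\tau$ is a norm continuous path of operators on $\cH_k$, and $S_0=I$. By Lemma \ref{lem:B} ii), for each $\tau$ there are compact operators $R_1,R_2:\cH_k\to X$ with
\[
S_\tau h=A_{e^{\tau\ell}}\,h+R_1h,\qquad\cF S_\tau h=A_{e^{\tau\ell}}\,\ft h+R_2h.
\]
The operator $A_{e^{\tau\ell}}$ is invertible on $X$, so
\[
\|h\|_{\cH_k}\ll\|S_\tau h\|_{\cH_k}+\|R_1h\|_X+\|R_2h\|_X+\|h\|_{L^2}.
\]
The last three terms come from compact operators. Therefore every $S_\tau$ has closed range and finite-dimensional kernel. The index of such operators, with values in $\Z\cup\{-\infty\}$, is locally constant \cite[Theorem IV.5.17]{Ka}. It follows that $S:=S_1$ is Fredholm of index zero.

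By Lemma \ref{lem:B} i) and \eqref{eq:P},
\begin{equation}\label{eq:samples}
Ph(v_n)=n^{7/4}\,Sh(\sqrt n),\qquad Ph(-v_n)=n^{7/4}\,\cF Sh(\sqrt n).
\end{equation}
If $Sh=0$, then $Ph$ satisfies the hypotheses of Lemma \ref{lem:unique}, by \eqref{eq:samples}, Lemma \ref{lem:P} and \eqref{eq:WK}. Hence $Ph=0$ and $h=0$. So $S$ is injective of index zero, and thus invertible.

By \eqref{eq:sum}, the series $h_0:=\sum_nn^{-7/4}(c_n^+\phi_n+c_n^-\ft{\phi_n})$ converges in $\cH_k$. By \eqref{eq:samples} and Lemmas \ref{lem:delta} and \ref{lem:P}, the function $f:=PS^{-1}h_0$ has the required properties.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
The map is continuous by \eqref{eq:decay} and injective by Lemma \ref{lem:unique}. By the open mapping theorem, it remains to prove surjectivity. Let $c_n^\pm$ and $d_\ga$ decrease faster than every power of $n$ and $|\ga|$. We seek $f\in\cK$ with
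\begin{equation}\label{eq:problem}
f(\pm v_n)=c_n^\pm,\qquad Mf(i\ga)=d_\ga.
\end{equation}
Fix $k\ge12$, take $\Xi=\Xi_{2k}$ from Lemma \ref{lem:Xi}, and put
\[
\Phi(s):=\sum_\ga d_\ga\,\frac{\Xi(s)\,e^{(s-i\ga)^2}}{\Xi'(i\ga)(s-i\ga)}.
\]
By Lemma \ref{lem:Xi} ii), evenness and Stirling's formula, $\Xi(s)\ll(1+|t|)^{2k+3}e^{-\pi|t|/2}$ for $|\sigma|\le2k+1$. By the maximum principle, the same bound holds for $\Xi(s)/(s-i\ga)$, uniformly in $\ga$. The general term of the series is thus
\[
\ll|d_\ga|(1+|t|)^{2k+3}e^{\pi|t-\ga|/2-(t-\ga)^2}.
\]
So $\Phi$ is holomorphic and rapidly decreasing in $|\sigma|<2k+1$, and $\Phi(i\ga)=d_\ga$. By Fourier inversion and a shift of the line, $\Phi=Mf_0$, where $f_0$ and all its derivatives are $O(e^{-2k|v|})$. In particular $f_0\in\cW_k$ and $f_0(\pm v_n)\ll n^{-2k}$.

Apply Lemma \ref{lem:transfer} to the numbers $c_n^\pm-f_0(\pm v_n)$ and add $f_0$. This gives a solution of \eqref{eq:problem} in $\cW_k$. By \eqref{eq:WK} and Lemma \ref{lem:unique}, the solutions obtained for different $k$ coincide. Their common value lies in $\bigcap_k\cW_k=\cK$.
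\end{proof}

Before proving Theorem \ref{thm:main}, we record an elementary lemma. Call a linear functional on test functions \textbf{$\cK$-bounded} if it is $O(\|\p\|_N)$ for some $N$. Such a functional extends continuously to $\cK$. Fix a smooth function $\varpi$ that is positive on $[-\frac12,\frac12]$ and equals $\sin(\pi e^{2\pi|x|}/q)$ outside this interval. This is possible because $e^\pi<q$. The zeros of $\varpi$ are simple and form the set $\cL$, which does not meet $[-\frac12,\frac12]$.

\begin{lemma}\label{lem:moderate}
A locally summable function $a$ is moderate if and only if the functional $\p\mapsto\sum_xa(x)\varpi(x)\p(x)$ is $\cK$-bounded.
\end{lemma}

\begin{proof}
Neither property depends on the values of $a$ in $[-\frac12,\frac12]$. Treating the two half-lines separately, we may assume that $a$ is carried by $(\frac12,\infty)$. Put $r_N(T):=\sum_{x<T}a(x)\varpi(x)(T-x)^N$. By Taylor's formula,
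\[
\sum_xa(x)\varpi(x)\p(x)=\frac{(-1)^{N+1}}{N!}\int_0^\infty r_N(T)\p^{(N+1)}(T)\dd T,
\]
which is $O(\|\p\|_{N+1})$ if $r_N(T)\ll e^{NT}$. Conversely, a bound by $\|\p\|_N$ extends by mollification to all compactly supported $\p\in C^N(\R)$. Taking $\p(x)=\psi(x)\max\{T-x,0\}^{N+1}$ gives $r_{N+1}(T)\ll e^{(N+1)T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\mu,a)$ be an FS-pair. By \eqref{eq:decay}, the functional defined by either side of \eqref{eq:FS} is $\cK$-bounded. Multiplication by $\varpi$ is continuous on $\cK$, and $\varpi a=\varpi a_0$. By Lemma \ref{lem:moderate}, $a_0$ is moderate. So the map takes values in the stated product.

Fix $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$, and put $\beta_\la(x):=\beta(e^{2\pi|\la|}(x-\la))$. Since $\frac1{2\pi}\log(1+\frac1n)>\frac2{qn}$, these functions have disjoint supports. They satisfy $\|\beta_\la\|_N\ll e^{8N|\la|}$.

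\subsection*{Step 1: Injectivity} Suppose that $\mu_0=0$ and $a_0=0$. Taking $\p=\beta_\la$ in \eqref{eq:FS} gives $a(\la)\ll e^{8N|\la|}$ for some $N$. As $\sum_\la e^{-7|\la|}<\infty$, the function $a$ has finite exponential growth. By density, \eqref{eq:FS} holds for all $\p\in\cK$. The choices $\p=U_\la$ and $\p=V_\ga$ give $a(\la)=0$ and $\mu(\{\ga\})=0$.

\subsection*{Step 2: Data of finite exponential growth} Let $(\mu_0,a_0)$ lie in the product, with $a_0$ of finite exponential growth. The functional $D(\p)=\int\ft\p\dd\mu_0-\sum_xa_0(x)\p(x)$ is continuous on $\cK$. Applying it to \eqref{eq:expansion} and rearranging, we find
\begin{equation}\label{eq:complete}
\sum_xa_0(x)\p(x)+\sum_\la D(U_\la)\p(\la)=\int\ft\p\dd\mu_0-\sum_\ga D(V_\ga)\ft\p(\ga).
\end{equation}
By \eqref{eq:UV}, $D(U_\la)$ grows at most exponentially and $D(V_\ga)$ at most polynomially. So \eqref{eq:complete} is an FS-pair with free data $(\mu_0,a_0)$ and coefficients of finite exponential growth. By Step 1 it is the only FS-pair with these data. This proves the assertion about growth, and also \eqref{eq:inverse}.

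\subsection*{Step 3: Moderate data} Now let $a_0$ be moderate. The operator
\[
\Pi\p:=\p-\sum_\la\p(\la)\beta_\la
\]
is continuous on $\cK$ and preserves test functions, and $\Pi\p$ vanishes on $\cL$. The map $\p\mapsto\Pi\p/\varpi$ is also continuous on $\cK$. Indeed, on each half-line $\pm x\ge\frac12$, the substitution $y=e^{2\pi|x|}/q$ turns the seminorms of $\cK$ into a system equivalent to the Schwartz seminorms, and turns $\varpi$ into $\sin\pi y$. Division by $\sin\pi y$ is continuous on Schwartz functions $f$ that vanish at the integers, by the identity $f(y)/(y-n)=\int_0^1f'(n+\tau(y-n))\dd\tau$ for $|y-n|\le\frac12$.

By Lemma \ref{lem:moderate}, the functional $\p\mapsto\sum_xa_0(x)\Pi\p(x)$ is therefore $\cK$-bounded. On test functions it equals $\sum_xa_1(x)\p(x)$, where the locally summable function $a_1$ is given by
\[
a_1=a_0\ \text{ outside }\cL,\qquad a_1(\la)=-\sum_xa_0(x)\beta_\la(x).
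\]
Let $D$ be the continuous extension to $\cK$ of $\int\ft\p\dd\mu_0-\sum_xa_1(x)\p(x)$. As in Step 2, the identity \eqref{eq:complete} holds for test functions, with $a_1$ in place of $a_0$. It is an FS-pair with free data $(\mu_0,a_0)$.

\subsection*{Step 4: Symmetry} The symmetries of a pair clearly pass to its free data. Conversely, suppose that the free data are real-antipodal and $\R$-symmetric. Then the FS-pairs $(\mu,a)$ and $(\mu^*,a^*)$ have the same free data, so they coincide. Hence $a$ is antipodal and the masses $\mu(\{\ga\})$ are real. As $\cT\subset\R$, the measure $\mu$ is real and $\R$-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Formula \eqref{eq:inverse} was proved in Step 2. Choose $N$ such that
\begin{equation}\label{eq:abs}
\int|\ft\p|\dd|\mu|+\sum_x|a(x)\p(x)|\ll\|\p\|_N,\qquad\p\in\cK_N.
\end{equation}
Let $e_z(x):=\psi(x)e^{2\pi ixz}$. For large $\Im z$ we have $e_z\in\cK_{N+1}$, so smooth truncations of $e_z$ converge to it in $\cK_N$, and \eqref{eq:FS} holds for $e_z$. Integration by parts gives $\ft{e_z}(w)=K(w-z)$ for $\Im w<\Im z$. Since $H-\psi$ vanishes on $\cL$, we obtain from \eqref{eq:inverse} that
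\begin{equation}\label{eq:three}
F(z)=\sum_xa_0(x)(H-\psi)(x)e^{2\pi ixz}+\int K(w-z)\dd\mu_0(w)-\sum_\ga K(\ga-z)D(V_\ga).
\end{equation}
The function $K$ decreases rapidly in horizontal strips. By \eqref{eq:UV}, the series $\sum_\ga|K(\ga-z)|\,\|V_\ga\|_N$ converges locally uniformly in $\C^+$. In view of \eqref{eq:abs}, we may insert the definition of $D$ in \eqref{eq:three} and apply Fubini's theorem. This gives \eqref{eq:rep}.

The first and third terms of \eqref{eq:three} converge absolutely and are holomorphic in all of $\C^+$. The only singularity of $K$ is a simple pole at $0$ with residue $1/2\pi i$. So, for admissible $\mu$, the second term converges absolutely on $\C^+\setminus A$ and is meromorphic with the stated poles and residues. The description of $\cG$ now follows by composing the bijection of Theorem V with that of Theorem \ref{thm:main}, since $\mu$ is admissible exactly when $\mu_0$ is.
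\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gaps}]
Fix $\beta\in C_c^\infty(0,1)$ with integral $1$, and let $\p(y):=\beta((y-x)/h)e^{2\pi iw(y-x)}$. Then $|\ft\p(w)|=he^{2\pi x\Im w}$, while $\ft\p(t)\ll h^{1-N}(1+|t|)^{-N}$ for real $t$, uniformly in $x$ and $h$. The left-hand side of \eqref{eq:FS} vanishes, so $he^{2\pi x\Im w}=|\int\ft\p\dd\nu|\ll h^{1-N}$.
\end{proof}

\end{document}
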